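# Countable models of simple theories and CM-triviality

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kim proved that a countable supersimple theory has either one or infinitely many countable models. We extend this to a class of simple theories defined without any bound on weight. The class contains every stable CM-trivial theory. We obtain the same conclusion for simple CM-trivial theories satisfying a descending chain condition on algebraically closed sets.

## 1 Introduction

Our starting point is the following theorem of Kim [7], which for superstable theories is due to Lachlan [10].

**Theorem 1.1** *A countable supersimple theory has either one or infinitely many countable models.*

We need some terminology to state our extension. Let $T$ be simple. We work in $\bar M^{eq}$ and write $A\downarrow_C B$ for nonforking independence.

A *path* is a triple $(c,a,b)$ of finite tuples with $c\downarrow_a b$. Its *core* is $e=acl(a)\cap acl(cb)$. The path is *reducible* if, for every $b'\equiv_e b$ with $b'\downarrow_e c$, there is $a'$ such that $ca'\equiv ca$ and $a'b'\equiv ab$.

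A *fan* is a sequence of paths $(c,a_n,b_n)$, $n<\omega$, such that $c$ and all the $a_n,b_n$ realize one complete type, $\{a_nb_n\mid n<\omega\}$ is independent, and $c\not\downarrow b_n$ for every $n$.

**Theorem 1.2** *Let $T$ be a countable simple theory in which every fan contains a reducible path. Then $T$ has either one or infinitely many countable models.*

A supersimple theory has no fans, so this contains Theorem 1.1. In a small stable CM-trivial theory every path is reducible, and we obtain the following.

**Corollary 1.3** *A countable stable CM-trivial theory has either one or infinitely many countable models.*

The same method gives a second result for unstable theories.

**Theorem 1.4** *Let $T$ be a countable simple CM-trivial theory. Suppose that, for each finite tuple $a$, there is no infinite strictly descending sequence of algebraically closed subsets of $acl(a)$. Then $T$ has either one or infinitely many countable models.*

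The chain condition holds, for example, if $T$ has geometric elimination of imaginaries and algebraic closure is locally finite in the home sort.

Let us compare these results with earlier work, following the survey of Pillay and Tanović [15]. The conclusion of Theorem 1.1 was known for:

- unions of stable theories of finite weight (Tsuboi [17]);
- stable theories admitting finite coding (Hrushovski [3]);
- stable 1-based theories (Pillay [13]);
- NSOP$_1$ theories with nonforking existence and no tuple of own preweight $\omega$ (Kim [8]).

A fan supplies a tuple of own preweight $\omega$, so Theorem 1.2 contains the simple case of [8]. Corollary 1.3 contains the 1-based case, and takes it one step up the ample hierarchy of [14].

Herwig [2] built a small stable theory with a type of infinite own preweight, so smallness and stability do not bound weight. He used Hrushovski's amalgamation method, which is the standard source of CM-trivial theories [4]. His example has been regarded as a possible step towards a stable theory with a powerful type [15, Problem 5]. We show that no such theory is CM-trivial.

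We do not settle whether the conclusion of Theorem 1.1 holds for all simple theories, or even for all stable ones. Sudoplatov [16] describes a construction intended to give a stable counterexample, while [15] lists the question as open. We neither use nor examine that construction. By Corollary 1.3, any stable counterexample must be 2-ample.

The proof of Theorem 1.1 builds a tree of realizations of a powerful type and finds infinite weight in it. We use a branch of that tree, but our contradiction comes from Cantor–Bendixson rank. We choose a powerful type of least rank and consider triples $(t,b,b')$, where $t$ semi-isolates $b$ and $b'$ is independent from $tb$. The type of such a triple is arranged to be a limit of types whose realizations have another such triple in their algebraic closure, with the last two coordinates exchanging roles. Iteration produces types of arbitrarily large countable rank, contradicting smallness.

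We now recall what we need. We use the basic properties of nonforking in simple theories [5] freely. A theory is *small* if it has countably many complete types over $\emptyset$. In a small simple theory, Lascar strong types coincide with strong types [6]. Hence the Independence Theorem of [9] takes the following form.

**Fact 1.5** *Let $T$ be small and simple, and let $E$ be algebraically closed. Suppose that $a_1\equiv_E a_2$, $B_1\downarrow_E B_2$, and $a_i\downarrow_E B_i$ for $i=1,2$. Then there is $a$ with $a\downarrow_E B_1B_2$ and $a\equiv_{EB_i}a_i$ for $i=1,2$.*

A simple theory is *CM-trivial* if, whenever $A\subseteq B$ and $bdd(bA)\cap bdd(B)=bdd(A)$, we have $Cb(b/A)\subseteq bdd(Cb(b/B))$. We need only the following standard consequence.

**Fact 1.6** *Let $T$ be small, simple and CM-trivial. If $(c,a,b)$ is a path with core $e$, then $c\downarrow_e b$.*

*Proof.* A small theory eliminates finitary hyperimaginaries [6]. A simple CM-trivial theory which does so eliminates all hyperimaginaries [11]. We may therefore read $acl$ for $bdd$.

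Put $B=acl(ca)$ and $A=acl(cb)\cap B$. Then $acl(bA)\cap B=A$ and $Cb(b/B)\subseteq acl(a)$. Thus $Cb(b/A)\subseteq acl(a)\cap A=e$. Since $c\in A$, we get $b\downarrow_e c$. □

Throughout, $T$ is countable and complete, with infinite models. Tuples are finite and may be imaginary, and $acl$ means $acl^{eq}$. We write $a\equiv^s b$ for $a\equiv_{acl(\emptyset)}b$.

## 2 Isolation and rank

Following Pillay [12], we say that $a$ *semi-isolates* $b$, and write $a\rhd b$, if some formula in $tp(b/a)$ implies $tp(b)$.

A nonisolated complete type $p$ over $\emptyset$ is *powerful* if, for $a\models p$, every complete type over $\emptyset$ has a realization $b$ with $a\rhd b$. We also call such an $a$ powerful. This notion goes back to Benda [1]. The following facts are immediate from the definitions.

**Fact 2.1** *(i) The relation $\rhd$ is transitive. If $tp(b/a)$ is isolated, in particular if $b\in acl(a)$, then $a\rhd b$.*

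*(ii) If $a\rhd b$ and $tp(a)$ is isolated, then $tp(b)$ is isolated. If $a\rhd b$ and $b$ is powerful, then $a$ is powerful.*

*(iii) If $p$ is powerful, then $T$ is small, and for every tuple $b$ there is $a\models p$ with $a\rhd b$.*

The Open Map Theorem fails in simple theories [7, Example 1]. The next proposition serves in its place.

**Proposition 2.2** *Let $T$ be simple, let $c\rhd a\rhd b$, and let $E$ be a set. Suppose that for every $b'\equiv_E b$ with $b'\downarrow_E c$ there is $a'$ such that $ca'\equiv ca$ and $a'b'\equiv ab$. Then $t\rhd b$ for some tuple $t$ from $E$.*

*Proof.* Let $\varphi(x,c)$ and $\psi(y,a)$ witness $c\rhd a$ and $a\rhd b$. The formula
$$\theta(y,c)=\exists x\,(\varphi(x,c)\wedge\psi(y,x))$$
implies $tp(b)$. Let $\Gamma(y)$ consist of the negations of all formulas over $Ec$ which fork over $E$. By hypothesis, $tp(b/E)\cup\Gamma$ implies $\theta(y,c)$. By compactness there is $\eta(y,t)\in tp(b/E)$ such that $\{\eta(y,t)\}\cup\Gamma$ implies $\theta(y,c)$.

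By extension, every realization of $\eta(y,t)$ has an $E$-conjugate satisfying $\Gamma$. That conjugate satisfies $\theta(y,c)$, and so realizes $tp(b)$. Hence $\eta(y,t)$ implies $tp(b)$. □

Part (ii) below is a variant of [7, Proposition 2.3]. The use of the Independence Theorem follows [7, Remark 2.5(ii)].

**Corollary 2.3** *Let $T$ be small and simple.*

*(i) Suppose that $E$ is algebraically closed, $c\rhd a\rhd b$, $c\downarrow_E a$ and $a\downarrow_E b$. Then $t\rhd b$ for some tuple $t$ from $E$.*

*(ii) If $b$ is powerful and $c\rhd b$, then $c\not\downarrow b$.*

*Proof.* (i) Given $b'\equiv_E b$ with $b'\downarrow_E c$, choose $a_2$ with $a_2b'\equiv_E ab$. By Fact 1.5, $tp(a/Ec)$ and $tp(a_2/Eb')$ have a common realization. So Proposition 2.2 applies.

(ii) Suppose that $c\downarrow b$. Choose $c'\equiv b$ with $c'\rhd c$ and $c'\downarrow_c b$. Then $c'\rhd b$ and $c'\downarrow b$. Choose $b_2$ with $bb_2\equiv c'b$, and apply (i) to $c'\rhd b\rhd b_2$ with $E=acl(\emptyset)$. Some algebraic tuple semi-isolates $b_2$. Thus $tp(b_2)=tp(b)$ is isolated, a contradiction. □

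For small $T$, let $CB(a)$ be the Cantor–Bendixson rank of $tp(a)$ in the space of complete types over $\emptyset$ of its sort. This space is countable and compact, so its ranks are bounded by a countable ordinal. The following lemma is standard.

**Lemma 2.4** *Let $T$ be small and $t\in acl(a)$. Then $CB(t)\le CB(a)$. If equality holds, then $tp(a/t)$ is isolated.*

*Proof.* For any variables $x,y$, the restriction map $\pi:S_{xy}(\emptyset)\to S_x(\emptyset)$ is continuous and open. By induction on rank, openness gives $CB(r)\ge CB(\pi r)$ for all $r$. If $r$ is not isolated in its fibre, it is a limit of other points of rank at least $CB(\pi r)$, so the inequality is strict. Hence $CB(ta)\ge CB(t)$, with strict inequality when $tp(a/t)$ is nonisolated.

It remains to show that $CB(at)\le CB(a)$. Choose $\varphi(x,y)\in tp(at)$ with a fixed finite bound on the number of solutions $y$ for each $x$. Then $\pi$ is finite-to-one on the clopen set $[\varphi]$. If every neighbourhood of $r\in[\varphi]$ contains infinitely many points of rank at least $\beta$, those points have infinitely many images under $\pi$. Induction on rank now gives $CB(\pi r)\ge CB(r)$ on $[\varphi]$. □

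We will also need to control strong types.

**Lemma 2.5** *Let $p$ be powerful and $a,b\models p$. Then there is $b'\equiv^s b$ with $a\rhd b'$.*

*Proof.* Let $X$ be the compact space of strong types extending $p$. For $a\models p$, put
$$Y(a)=\{stp(b')\mid b'\models p,\ a\rhd b'\}.$$
We must show that $Y(a)=X$.

First, $Y(a)$ is dense. Given a $\emptyset$-definable finite equivalence relation, take a tuple of realizations of $p$ representing all the classes which meet $p$. Some conjugate of this tuple is semi-isolated by $a$, and it again represents all these classes.

By smallness, $Aut(\bar M/a)$ has countably many orbits on $X$, and each is closed. By the Baire category theorem, one orbit has nonempty interior. It meets $Y(a)$, and by invariance it is contained in $Y(a)$. So $Y(a)$ has nonempty interior.

Now $Aut(\bar M)$ acts transitively on $X$ by homeomorphisms. By compactness there are $a_1,\dots,a_k\models p$ with $X=\bigcup_i Y(a_i)$. Choose $a^*\models p$ with $a^*\rhd a_1\dots a_k$. Then $Y(a^*)=X$, and by conjugation $Y(a)=X$. □

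## 3 Proof of Theorem 1.2

We begin with the usual reduction; see [1] or [7, Fact 3.1].

**Fact 3.1** *If $T$ has finitely many countable models, but more than one, then $T$ has a powerful type.*

In Lemma 3.2 and Proposition 3.3, $T$ is simple and $p$ is powerful. The lemma places countably many given configurations below one realization of $p$, in such a way that they share their last coordinate.

**Lemma 3.2** *For $n<\omega$, let $z_n^*$ be a tuple with a designated subtuple $u_n^*\models p$, and let $y_n^*\models p$ satisfy $y_n^*\downarrow z_n^*$. Then there are $v,b\models p$ and tuples $z_n$, with corresponding subtuples $u_n$, such that:*

*(a) $z_nb\equiv z_n^*y_n^*$ for all $n$;*

*(b) $\{z_n\mid n<\omega\}$ is independent;*

*(c) $v\rhd b$, and $v\rhd u_n$ for all $n$;*

*(d) $v\downarrow_{u_n}z_n$ for all $n$.*

*Proof.* After conjugating each pair $z_n^*y_n^*$, we may assume that all the $y_n^*$ equal one tuple $y^*$.

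We first build a branch of the tree of [7]. Take independent $d_0,s_1\models p$, and take $s_0\models p$ with $s_0\rhd d_0s_1$. For $n\ge1$ choose $d_ns_{n+1}$ such that
$$s_nd_ns_{n+1}\equiv s_0d_0s_1,\qquad d_ns_{n+1}\downarrow_{s_n}d_0\dots d_{n-1}.$$
By induction, $\{d_0,\dots,d_{n-1},s_n\}$ is independent. Put $d=s_0$ and $D=\{d_n\mid n<\omega\}$. Then $D$ is independent, and $d\rhd d_n$ for all $n$.

Next we choose the $z_n$ recursively. By Lemma 2.5 and extension over $acl(d_n)$, there is $u_n\equiv^s u_n^*$ with
$$d_n\rhd u_n,\qquad u_n\downarrow_{d_n}dDz_{<n}.$$
Extend $u_n$ to a tuple $z_n\equiv^s z_n^*$ with $z_n\downarrow_{u_n}dDz_{<n}$. Then $z_n\downarrow_{d_n}Dz_{<n}$. By induction,
$$\{d_0z_0,\dots,d_{n-1}z_{n-1},d_n,d_{n+1},\dots\}$$
is independent. This gives (b).

Choose $y_n$ with $z_ny_n\equiv^s z_n^*y^*$. The $y_n$ all have the same strong type, and $y_n\downarrow z_n$. Put $Z=\bigcup_n z_n$. By (b), repeated use of Fact 1.5 over $acl(\emptyset)$, and compactness, there is $b$ with $b\downarrow Z$ and $z_nb\equiv z_ny_n$ for all $n$. This gives (a).

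Conjugating $b$ over $Z$, we may assume that $b\downarrow dZ$. Since $d\downarrow_{u_n}z_n$, it follows that $db\downarrow_{u_n}z_n$. Finally, choose $v\models p$ with $v\rhd db$ and $v\downarrow_{db}Z$. Transitivity of $\rhd$ gives (c), and transitivity of nonforking gives (d). □

The following proposition is the main step in both theorems.

**Proposition 3.3** *Let $w$ be a tuple with designated subtuples $u,v\models p$ such that $u\rhd v$. Let $K$ be a nonempty set of tuples in $acl(w)$, invariant under $Aut(\bar M/w)$, such that $t\rhd v$ for all $t\in K$. For $w_n\equiv w$, denote the corresponding objects by $u_n,v_n,K_n$. Then the following condition fails.*

*$(*)$ Suppose that $c\models p$, $w_n\equiv w$ and $b_n\models p$ for $n<\omega$, that $\{w_nb_n\mid n<\omega\}$ is independent, and that for all $n$,*
$$c\rhd u_n,\qquad v_n\rhd b_n,\qquad c\downarrow_{u_n}w_nb_n,\qquad b_n\downarrow_{v_n}w_n.$$
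*Then, for all but finitely many $n$, some member of $K_n$ lies in $acl(cb_n)$.*

*Proof.* Assume $(*)$. For a fixed $t\in K$, the following claim contradicts the countable bound on the ranks in a single type space.

**Claim 3.4** For every countable ordinal $\alpha$ there are $b,b'\models p$ such that
$$v\rhd b,\qquad b\downarrow_v w,\qquad b'\downarrow wb,$$
and $CB(tbb')\ge\alpha$ for every $t\in K$.

We prove the claim by induction on $\alpha$. For $\alpha=0$, take $b=v$ and any $b'\models p$ independent from $w$.

Let $\alpha>0$. Choose a nondecreasing sequence of ordinals $\alpha_n<\alpha$ with $\sup_n(\alpha_n+1)=\alpha$. Let $b_n^*,y_n^*$ witness the claim for $\alpha_n$. Apply Lemma 3.2 to $z_n^*=wb_n^*$ and $y_n^*$, with designated subtuple $u$. Write the resulting tuples as $z_n=w_nb_n$, and put $Z=\bigcup_n z_n$.

By conjugation and extension, we may assume that the tuple $v$ supplied by the lemma is the subtuple $v$ of $w$, and that $w\downarrow_v bZ$. In particular, $v\rhd b$ and $b\downarrow_v w$. Part (d) of the lemma gives
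$$w\downarrow_{u_n}w_nb_n. \tag{1}$$
By part (a) and the inductive hypothesis, $v_n\rhd b_n$, $b_n\downarrow_{v_n}w_n$, and
$$CB(s\,b_n\,b)\ge\alpha_n\quad\text{for every }s\in K_n. \tag{2}$$
Note that $b$ is the third coordinate in (2). It will be the second coordinate of the new triple.

Put $B=\{b_n\mid n<\omega\}$. Let $b'$ realize the limit of the types $tp(b_n/acl(wb)\cup B)$ along a nonprincipal ultrafilter. Then $b'\models p$. Since $B$ is independent and nonforking is a closed condition, $b'\downarrow B$. The limit type is finitely satisfiable in $B$, so $b'\downarrow_B wb$. Thus $b'\downarrow wb$.

Now fix $t\in K$. Choose $c\models p$ with $c\rhd t$ and $c\downarrow_t Z$. Then $c\rhd t\rhd v\rhd u_n$, and (1) gives $c\downarrow_{u_n}w_nb_n$. By $(*)$, for all but finitely many $n$ there is $t_n\in K_n$ with $t_n\in acl(cb_n)$.

Since $t_n\in acl(w_n)$ and $c\downarrow_{tb_n}w_n$, we have $t_n\in acl(tb_n)$. Lemma 2.4 and (2) therefore give
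$$CB(t\,b\,b_n)\ge CB(t_n\,b_n\,b)\ge\alpha_n$$
for all but finitely many $n$.

We also have $t\rhd u_n\rhd v_n\rhd b_n$. So $t\not\downarrow b_n$ by Corollary 2.3(ii), whereas $t\downarrow b'$. Hence $tp(tbb_n)\ne tp(tbb')$ for all $n$. On the other hand, each neighbourhood of $tp(tbb')$ contains $tp(tbb_n)$ for infinitely many $n$. It follows that
$$CB(tbb')\ge\sup_n(\alpha_n+1)=\alpha.$$
This proves the claim, and with it the proposition. □

We can now prove Theorem 1.2. Let $T$ satisfy its hypothesis. By Fact 3.1, it suffices to show that $T$ has no powerful type. Suppose otherwise, and choose a powerful type $p$ whose Cantor–Bendixson rank is least among powerful types of all sorts. Let $a\models p$, and let $K$ be the set of powerful tuples in $acl(a)$.

If $t\in K$, then Lemma 2.4 and minimality give $CB(t)=CB(a)$. So $tp(a/t)$ is isolated, and $t\rhd a$. Thus Proposition 3.3 applies with $w=u=v=a$. We reach a contradiction by verifying $(*)$.

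Let $c$, $w_n=a_n$ and $b_n$ be as in $(*)$. Suppose that the set $S$ of those $n$ for which the conclusion fails is infinite. Since $c\rhd b_n$, Corollary 2.3(ii) gives $c\not\downarrow b_n$. Hence the paths $(c,a_n,b_n)$, $n\in S$, form a fan, and one of them is reducible.

For this $n$, Proposition 2.2 supplies a tuple $t$ in $acl(a_n)\cap acl(cb_n)$ with $t\rhd b_n$. Then $t$ is powerful, so $t\in K_n$. This contradicts $n\in S$, and completes the proof of Theorem 1.2. □

*Proof of Corollary 1.3.* We may assume that $T$ is small, since otherwise it has infinitely many countable models. Let $(c,a,b)$ be a path with core $e$. By Fact 1.6, $b\downarrow_e c$.

Suppose that $b'\equiv_e b$ and $b'\downarrow_e c$. As $T$ is stable and $e$ is algebraically closed, $tp(b/e)$ is stationary. So some automorphism fixing $ec$ sends $b$ to $b'$, and the image of $a$ is the required $a'$. Hence every path is reducible, and Theorem 1.2 applies. □

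**Remark 3.5** (i) The last argument shows that, in a stable theory, a path with $c\downarrow_e b$ is reducible. So a stable theory with a powerful type has a fan in which, for every $n$, $c$ forks with $b_n$ over $acl(a_n)\cap acl(cb_n)$.

(ii) Suppose that $T$ satisfies the hypothesis of Theorem 1.2, and is small but not $\aleph_0$-categorical. Since it has no powerful type, every model prime over a tuple omits some complete type. Realizing omitted types one at a time gives an infinite elementary chain of pairwise nonisomorphic models, each prime over a tuple.

## 4 Proof of Theorem 1.4

Without stability, independence over the core need not make a path reducible. We get around this by using two consecutive cores.

Let $T$ be as in Theorem 1.4, and suppose that $p$ is a powerful type. Then $T$ is small. Fix $a\models p$, and consider the paths $(x,a,y)$ with $x,y\models p$ and $x\rhd a\rhd y$. There is at least one, namely $(a,a,a)$. By the chain condition we can choose one whose core $e$ is minimal under inclusion.

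**Claim 4.1** Suppose that $c,b\models p$ satisfy $c\rhd x$, $y\rhd b$, $b\downarrow_y xa$ and $c\downarrow_x ayb$. Then $e\subseteq acl(cb)$.

*Proof.* From $x\downarrow_a y$ and $x\downarrow_{ay}b$ we get $x\downarrow_a b$. Together with $c\downarrow_{xa}b$, this gives $c\downarrow_a b$. So $(c,a,b)$ is one of the paths under consideration.

Also $b\downarrow_{xy}a$ and $c\downarrow_{xyb}a$, so $cb\downarrow_{xy}a$. Thus
$$acl(a)\cap acl(cb)\subseteq acl(a)\cap acl(xy)=e.$$
By minimality, equality holds. □

Choose $a',z$ such that $ya'z\equiv xay$ and $a'z\downarrow_y xa$. Let $e'$ be the core of $(y,a',z)$, and put $E=acl(ee')$. By Fact 1.6,
$$x\downarrow_e y,\qquad y\downarrow_{e'}z.$$
The choice of $a'z$ gives $x\downarrow_{ey}e'$ and $z\downarrow_{e'y}e$. By transitivity, $x\downarrow_E y$ and $y\downarrow_E z$. Since $x\rhd y\rhd z$, Corollary 2.3(i) supplies a tuple $t$ from $E$ with $t\rhd z$.

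We apply Proposition 3.3 with
$$w=xaya'zt,\qquad u=x,\qquad v=z,\qquad K=\{t\}.$$
To verify $(*)$, it is enough to show that $t\in acl(cb)$ whenever $c,b\models p$ satisfy
$$c\rhd x,\qquad z\rhd b,\qquad c\downarrow_x wb,\qquad b\downarrow_z w.$$

For such $c,b$, transitivity gives $a'zb\downarrow_y xa$. Hence Claim 4.1 applies to $(x,a,y)$, and $e\subseteq acl(cb)$.

From $xa\downarrow_y a'zb$ and $c\downarrow_{xay}a'zb$ we also get $c\downarrow_y a'zb$. Hence Claim 4.1 applies to the conjugate path $(y,a',z)$, and $e'\subseteq acl(cb)$.

Thus $t\in acl(cb)$, so $(*)$ holds, contrary to Proposition 3.3. Therefore $T$ has no powerful type, and Theorem 1.4 follows from Fact 3.1. □

## References

[1] M. Benda, Remarks on countable models, *Fund. Math.* 81 (1974), 107–119.

[2] B. Herwig, Weight $\omega$ in stable theories with few types, *J. Symbolic Logic* 60 (1995), 353–373.

[3] E. Hrushovski, Finitely based theories, *J. Symbolic Logic* 54 (1989), 221–225.

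[4] E. Hrushovski, A new strongly minimal set, *Ann. Pure Appl. Logic* 62 (1993), 147–166.

[5] B. Kim, Forking in simple unstable theories, *J. London Math. Soc.* 57 (1998), 257–267.

[6] B. Kim, A note on Lascar strong types in simple theories, *J. Symbolic Logic* 63 (1998), 926–936.

[7] B. Kim, The number of countable models of a countable supersimple theory, arXiv:math/9602217.

[8] B. Kim, On the number of countable models of a countable NSOP$_1$ theory without weight $\omega$, *J. Symbolic Logic* 84 (2019), 1168–1175.

[9] B. Kim and A. Pillay, Simple theories, *Ann. Pure Appl. Logic* 88 (1997), 149–164.

[10] A. H. Lachlan, On the number of countable models of a countable superstable theory, in *Logic, Methodology and Philosophy of Science IV*, North-Holland, 1973, 45–56.

[11] D. Palacín and F. O. Wagner, Elimination of hyperimaginaries and stable independence in simple CM-trivial theories, arXiv:1006.5526.

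[12] A. Pillay, Countable models of stable theories, *Proc. Amer. Math. Soc.* 89 (1983), 666–672.

[13] A. Pillay, Stable theories, pseudoplanes and the number of countable models, *Ann. Pure Appl. Logic* 43 (1989), 147–160.

[14] A. Pillay, A note on CM-triviality and the geometry of forking, *J. Symbolic Logic* 65 (2000), 474–480.

[15] A. Pillay and P. Tanović, The number of countable models of first-order theories, arXiv:2508.06854.

[16] S. V. Sudoplatov, *The Lachlan Problem*, NSTU, Novosibirsk, 2009.

[17] A. Tsuboi, Countable models and unions of theories, *J. Math. Soc. Japan* 38 (1986), 501–508.
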